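\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\title{Sharper Bounds for Gaps Between Primes in Chebotarev Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner proved that the primes whose Artin symbol is a given conjugacy class, of density $\delta$ in a Galois group $G$, have bounded gaps. For nonabelian $G$ his bound exceeds $e^{|G|/\delta}$ and depends on the discriminant. Using the recent zero-free half-plane for Hecke $L$-functions, we obtain the bound $O(\delta^{-1}e^{16/\delta})$ for every field. We then show that, with boundedly many exceptions in any family of independent fields, $16$ can be replaced by $4$, the value that the Generalized Riemann Hypothesis would give. If the fields are abelian over one imaginary quadratic field, the exponential disappears altogether, again with boundedly many exceptions. For fields of bounded degree, the last two results need no zero-free half-plane. We give applications to polynomials modulo primes, the Ramanujan tau function, and binary quadratic forms.
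\end{abstract}

\maketitle

\section{Introduction}

The twin prime conjecture predicts that consecutive primes differ by $2$ infinitely often. It remains open, but we now know that some bounded difference occurs infinitely often. Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GPY} reduced this to a question about primes in arithmetic progressions, and Zhang \cite{Zhang} completed the proof. Maynard \cite{Maynard} and Tao then found a sieve that works with any positive level of distribution and produces any number of primes. For an infinite set of primes $\cP=\{p_1<p_2<\cdots\}$, put
\[
H_m(\cP)=\liminf_{n\to\infty}(p_{n+m}-p_n).
\]
For the set $\mathbb{P}$ of all primes, Polymath \cite{Polymath} showed that $H_1(\mathbb{P})\le246$ and $H_m(\mathbb{P})\ll me^{(4-28/157)m}$. See \cite{Stadlmann} for later work.

Let $K/\Q$ be a finite Galois extension with group $G$ and absolute discriminant $\Delta$, and let $C\subset G$ be a nonempty union of conjugacy classes. The Chebotarev set $\cP=\cP(K,C)$ consists of the primes $p\nmid\Delta$ whose Artin symbol lies in $C$. Its density in the primes is $\delta=|C|/|G|$. For a single class $C$ in a nonabelian group, Thorner \cite{Thorner} proved that
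\begin{equation}\label{thorner}
H_1(\cP)\le825\Lambda^3e^{\Lambda},\qquad \Lambda=\frac{|G|}{\delta}\cdot\frac{\Delta}{\varphi(\Delta)}.
\end{equation}
For an abelian field of conductor $q$, his theorem gives $H_1(\cP)\le600q$. Later papers count such clusters of primes \cite{Dense}, place them in short intervals \cite{Short}, or impose further conditions on them \cite{JKM}. As far as we know, the shape of \eqref{thorner} has not been improved. The factor $|G|$ comes from the level of distribution supplied by Murty and Murty \cite{MM}. The full strength of their theorem replaces it by $\max\{4,2d-4\}$, where $d$ is the least integer such that every element of $C$ lies in an abelian subgroup of index at most $d$. This can still be very large: the $n$-cycles in $S_n$ have $\delta=1/n$ and $d=(n-1)!$.

In this paper, we remove both the degree and the discriminant from the exponent. Let $G'$ be the commutator subgroup of $G$, and let $a=[G:G']$ and $q$ be the degree and the conductor of the maximal abelian subfield of $K$. Suppose that $C$ lies in one coset of $G'$, as every conjugacy class does. Put
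\[
\kappa=\frac{|G'|}{|C|}=\frac1{a\delta},\qquad a^*=a\min\Big\{\log 3a,\ \frac{q}{\varphi(q)}\Big\}.
\]
We call Galois fields $K_1$ and $K_2$ \emph{independent} if $K_1\Qab\cap K_2\Qab=\Qab$, where $\Qab$ is the maximal abelian extension of $\Q$. For example, distinct fields with group $S_n$, $n\ge5$, are independent, and so are distinct fields with nonabelian simple groups (Lemma \ref{independent}).

\begin{theorem}\label{main}
Let $m\ge1$, and consider pairs $(K,C)$ in which $C$ lies in one coset of $G'$. The following bounds hold with absolute implied constants.
\begin{enumerate}
\item Every pair satisfies
\[
H_m(\cP)\ll a^*m\kappa\,e^{cm\kappa},\qquad c=\min\{16,\max\{4,2d-4\}\}.
\]
\item For each $\delta_0>0$ there is a number $J_0=J_0(m,\delta_0)$ with the following property. In any family of pairs with $\delta\ge\delta_0$ whose fields are pairwise independent, all but at most $J_0$ members satisfy
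\[
H_m(\cP)\ll a^*m\kappa\,e^{4m\kappa}.
\]
For the members with $q$ squarefree, $4$ may be replaced by $4-28/157$.
\item If, in addition, the fields of the family are abelian extensions of one imaginary quadratic field, then all but at most $J_0$ members satisfy
\[
H_m(\cP)\ll a^*\big(1+(m-1)\kappa\big)e^{4(m-1)\kappa}.
\]
For $m=1$ this reads $H_1(\cP)\ll a^*$.
\end{enumerate}
\end{theorem}

Part (1) replaces the factor $\Lambda/\kappa=a|G|\Delta/\varphi(\Delta)$ in \eqref{thorner} by $c\le16$. Part (2) reaches the exponent that the Generalized Riemann Hypothesis (GRH) would give in the same sieve, and passes it when $q$ is squarefree. For $m=1$, part (3) has no dependence on $\kappa$ at all. The factor $a^*$ is needed in general, since $H_1(\cP)\ge q\ge a^*$ when $K=\Q(e^{2\pi i/q})$. We record two immediate consequences of part (1).

\begin{corollary}
Every conjugacy class in every Galois extension of $\Q$ satisfies $H_m(\cP)\ll m\delta^{-1}e^{16m/\delta}$. If $K$ is abelian of degree $a$, then $H_1(\cP)\ll a\log3a$, whatever its conductor.
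\end{corollary}

The main new idea is in parts (2) and (3), where we do not sieve for $\cP$ directly. We sieve for clusters of arbitrary primes, using their full level of distribution. These clusters make up a positive proportion of the tuples of almost primes, an observation that goes back to Pintz \cite{Pintz}. Tuples of almost primes have a majorant of arbitrarily small level, and with respect to this majorant the Artin symbols of independent fields are uncorrelated. By Bessel's inequality, only boundedly many fields can be biased on the clusters. For part (3) we apply the same argument to two Artin symbols at once.

Our first application concerns the factorization of polynomials modulo primes.

\begin{theorem}\label{polynomials}
Let $f\in\Z[t]$ have degree $n\ge5$ and splitting field $K$.
\begin{enumerate}
\item If $f$ has Galois group $S_n$, then the primes modulo which $f$ is irreducible satisfy $H_1\ll ne^{8n}$. For each $n$, they satisfy $H_1\ll ne^{2n}$ for all but finitely many $K$.
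\item There is a finite set of fields, independent of $n$, with the following property. If $f$ has Galois group $S_n$ or $A_n$ and $K$ is not in this set, then there are infinitely many pairs of primes $p_1<p_2\le p_1+246$ such that $f$ has a root modulo both.
\end{enumerate}
\end{theorem}

In the first case, the exponent in \eqref{thorner} exceeds $n\cdot n!$. The next result sharpens two applications from \cite{Thorner}, in which that exponent is at least of order $\ell^4$ and $h^2$, respectively.

\begin{theorem}\label{forms}
\leavevmode
\begin{enumerate}
\item Let $\tau$ be the Ramanujan tau function, and let $\ell\notin\{2,3,5,7,23,691\}$ be prime. The primes $p$ with $\ell\mid\tau(p)$ satisfy $H_1\ll\ell e^{16\ell}$.
\item Suppose that the discriminant of a primitive positive definite binary quadratic form has class number $h$, with $h_0$ classes in each genus. The primes represented by the form satisfy $H_1\ll h\log(3h)e^{4h_0}$.
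\end{enumerate}
\end{theorem}

Finally, we obtain nonabelian Chebotarev sets of arbitrarily small density whose gaps are bounded by one absolute constant.

\begin{theorem}\label{dihedral}
There is an absolute constant $H$ with the following property. Let $\ell$ be an odd prime and $E$ an imaginary quadratic field. For all but $O_\ell(1)$ Galois fields $K\supset E$ with dihedral group of order $2\ell$, every conjugacy class $C$ satisfies $H_1(\cP(K,C))\le H$.
\end{theorem}

\begin{remark}\label{inputs}
The constant $16$ comes from the zero-free half-plane $\operatorname{Re}s>7/8$ for Hecke $L$-functions in Liu's preprint \cite{Liu}, which builds on work of OpenAI \cite{OpenAI} and of Cureton and Thorner \cite{CT}. We use it only in Lemma \ref{level}(2). Without it, our proofs give $H_m(\cP)\ll a^*cm\kappa e^{c\lceil m\kappa\rceil}$ with $c=\max\{4,2d-4\}$ in part (1). They also give parts (2) and (3) as stated for fields of bounded degree, with $J_0$ depending on the degree bound as well. In particular, Theorem \ref{dihedral}, and Theorem \ref{polynomials}(2) for each fixed $n$, do not depend on \cite{Liu}.
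\end{remark}

\begin{remark}
One expects $H_1(\cP)\ll a^*$ for every pair $(K,C)$. We do not prove this. Nor do we prove that $c=4$ is permissible for every pair, which would follow from GRH. Our argument bounds the number of exceptions in parts (2) and (3) but does not identify them.
\end{remark}

\section{Notation}

The letters $p$ and $\ell$ denote primes, and $x$ tends to infinity. Fields, tuples and cutoff functions do not depend on $x$, but the residue $u$ below may. Terms written $o(\cdot)$ may depend on all fixed data. We write $n\sim x$ for $x\le n\le2x$, $[r,s]$ for the least common multiple, $\tau_r$ for the $r$-fold divisor function, and $e(t)=e^{2\pi it}$. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise.

A set $\cH=\{h_1,\dots,h_k\}$ of positive integers is \emph{admissible} if it misses a residue class modulo every prime. We put
\[
W=\prod_{p\le\log\log\log x}p,\qquad X=\frac xW\Big(\frac{\varphi(W)}W\log x\Big)^{-k}.
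\]
For large $x$ we have $X\ge x(\log x)^{-k-1}$, and every fixed prime divides $W$. In all sieve sums, $u$ is an integer with $(u+h_i,W)=1$ for every $i$.

Let $\pi:(\Z/q\Z)^\times\to G/G'$ be the Artin map. For a class function $\phi$ on $G$, we write $\phi(p)$ for its value at the Artin symbol of $p$, and $\bar\phi$ for its average over the cosets of $G'$. Through $\pi$, we also regard $\bar\phi$ as a function on the integers prime to $q$.

\section{Bounded Gaps Between Primes}

We use the Maynard--Tao sieve in the form given in \cite{Polymath}. For a smooth compactly supported $F:[0,\infty)\to\mathbb{R}$, let $S(F)$ be the supremum of its support, and put
\[
\lambda_F(n)=\sum_{r\mid n}\mu(r)F\Big(\frac{\log r}{\log x}\Big).
\]
A \emph{weight of level $\theta$} is a fixed finite real linear combination of functions
\[
n\mapsto\prod_{j=1}^k\lambda_{F_j}(n+h_j)\lambda_{\tilde F_j}(n+h_j),\qquad\sum_j\big(S(F_j)+S(\tilde F_j)\big)<\theta.
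\]
A weight \emph{omitting $i$} is defined in the same way, with the index $j=i$ left out.

\begin{proposition}[Polymath]\label{sieve}
There is an absolute constant $C_0\ge2$ with the following property. Let $\cH$ be admissible of size $k$, let $\rho\ge1$ be an integer, and let $0<\theta\le1/2$. Suppose that
\[
\textup{(a)}\quad k\ge C_0e^{2\rho/\theta}\qquad\text{or}\qquad\textup{(b)}\quad(k,\rho,\theta)=(50,1,1/2).
\]
Then there are $\gamma>0$, a weight $\nu\ge0$ of level $1$, and weights $\nu_i$ of level $\theta$ omitting $i$, such that $\nu_i(n)\le\nu(n)$ whenever $n\sim x$ and $n+h_i$ is prime, and such that for every $u$,
\begin{equation}\label{positive}
\sum_{\substack{n\sim x\\n\equiv u\ (W)}}\Big(\sum_{i=1}^k\nu_i(n)\frac{\vartheta(n+h_i)}{\log3x}-\rho\,\nu(n)\Big)\ge(\gamma+o(1))X.
\end{equation}
If instead \textup{(c)} $k\ge C_0e^{(4-28/157)\rho}$, then \eqref{positive} holds for some weight $\nu\ge0$ of level $1$, with $\nu$ in place of each $\nu_i$.
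\end{proposition}

\begin{proof}
These are the weights with which the criterion of \cite[Lemma 3.4]{Polymath} is verified in Section 5 of that paper. Case (a) comes from Theorems 3.8 and 3.9 there, which combine the Bombieri--Vinogradov theorem with the bound $M_k\ge\log k-O(1)$. Here $\nu_i$ is obtained from $\nu$ by replacing each $\lambda_F(n+h_i)$ by $F(0)$. Case (b) comes from Theorems 3.12 and 3.13, and $\nu_i$ is the minorant given by $(x_1+x_2)^2\ge x_1(x_1+2x_2)$ in the proof of Theorem 3.12. Case (c) comes from Theorems 3.10 and 3.11.
\end{proof}

Such weights are concentrated on almost primes. Call $n$ \emph{$\epsilon$-rough} if no $n+h_i$ has a prime factor $p\le x^\epsilon$.

\begin{proposition}[Polymath]\label{rough}
Let $\omega$ be a weight involving all $k$ indices. For $x^{1/2}\le y\le x^2$ and fixed $\epsilon>0$, we have
\[
\sum_{\substack{n\sim y\\n\equiv u\ (W)}}|\omega(n)|\prod_{i=1}^k\tau_2(n+h_i)\ll\frac yxX,\qquad
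\sum_{\substack{n\sim x,\ n\equiv u\ (W)\\n\text{ not $\epsilon$-rough}}}|\omega(n)|\ll\epsilon X.
\]
The implied constants depend only on $\cH$ and the data defining $\omega$.
\end{proposition}

\begin{proof}
For $y=x$, this is \cite[Proposition 4.2]{Polymath}. Passing from $x$ to $y$ only rescales the cutoff functions by the factor $\log y/\log x\in[1/2,2]$, and the proof given there is uniform in this factor.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Level of distribution}

We say that a class function $\phi$ on $G$ \emph{has level $\theta$} if
\begin{equation}\label{BV}
\sum_{\substack{r\le x^{\theta'}\\(r,f)=1}}\max_{(v,fr)=1}\Big|\sum_{\substack{p\sim x\\p\equiv v\ (fr)}}\phi(p)\log p-\frac{\bar\phi(v)x}{\varphi(fr)}\Big|\ll\frac{x}{(\log x)^A}
\end{equation}
for all fixed $\theta'<\theta$ and $A>0$, and every fixed positive integer $f$ divisible by $q$ and by all primes dividing $\Delta$. We use the following two results.

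\begin{theorem}[Murty and Murty \cite{MM}; see also \cite{MP}]\label{MM}
Let $L/\Q$ be a finite Galois extension, and let $D$ be a conjugacy class of density $\delta_D$ that meets an abelian subgroup of index at most $d$. For $\theta'<1/\max\{2,d-2\}$ and $A>0$,
\[
\sum_{\substack{r\le x^{\theta'}\\(r,\Delta_L)=1}}\max_{(v,r)=1}\Big|\sum_{\substack{p\sim x,\ p\in\cP(L,D)\\p\equiv v\ (r)}}\log p-\frac{\delta_Dx}{\varphi(r)}\Big|\ll\frac x{(\log x)^A}.
\]
\end{theorem}

\begin{theorem}[Liu {\cite[Main theorem]{Liu}}]\label{Liu}
The $L$-function of a finite-order Hecke character of any number field has no zero with $\operatorname{Re}s>7/8$.
\end{theorem}

\begin{lemma}\label{level}
\leavevmode
\begin{enumerate}
\item The indicator function $\one_C$ has level $1/\max\{2,d-2\}$.
\item Every class function on $G$ has level $1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $C$ is one class. The field $L=K(e^{2\pi i/f})$ is unramified outside $f$, and its Galois group is
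\[
\{(g,v)\in G\times(\Z/f\Z)^\times:gG'=\pi(v)\}.
\]
If $\pi(v)\ne CG'$, both terms in \eqref{BV} vanish. Otherwise $C\times\{v\}$ is a conjugacy class of density $|C|/(|G'|\varphi(f))$. The inverse image of an abelian subgroup of $G$ is abelian and has the same index, so Theorem \ref{MM} applies.

(2) By Artin's induction theorem, we may assume that $\phi$ is induced from a one-dimensional character $\xi$ of a subgroup. Regard $\xi$ as a Hecke character of the fixed field of that subgroup. Then $\phi(p)=\sum_{\Nm\mathfrak p=p}\xi(\mathfrak p)$ for $p\nmid\Delta$. Let $\chi$ be a Dirichlet character modulo $fr<x$. The conductor of $\xi\cdot(\chi\circ\Nm)$ has norm $x^{O(1)}$. Theorem \ref{Liu} and the explicit formula truncated at height $x$ (see \cite[Chapter 5]{IK}) give
\[
\sum_{p\sim x}\phi(p)\chi(p)\log p=\varepsilon_\chi x+O_K\big(x^{7/8}(\log x)^2\big),\qquad\varepsilon_\chi\in\{0,1\}.
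\]
Letting $x\to\infty$ with $\chi$ fixed, the Chebotarev density theorem identifies $\varepsilon_\chi$ with the mean of $\bar\phi\chi$ on $(\Z/fr\Z)^\times$. By orthogonality of characters, each term of \eqref{BV} is therefore $O_K(x^{7/8}(\log x)^2)$.
\end{proof}

The next lemma inserts a Chebotarev condition and a fixed congruence condition into a sieve sum.

\begin{lemma}\label{compare}
Let $Q$ be a fixed multiple of $q$, and put $U=[Q,W]$. If $\nu$ is a weight of level $1$, then
\[
\sum_{\substack{n\sim x\\n\equiv u\ (U)}}\nu(n)=\frac WU\sum_{\substack{n\sim x\\n\equiv u\ (W)}}\nu(n)+o(X).
\]
If $\phi$ has level $\theta\le1/2$ and $\omega$ is a weight of level $\theta$ omitting $i$, then
\[
\sum_{\substack{n\sim x\\n\equiv u\ (U)}}\omega(n)\phi(n+h_i)\vartheta(n+h_i)=\bar\phi(u+h_i)\frac WU\sum_{\substack{n\sim x\\n\equiv u\ (W)}}\omega(n)\vartheta(n+h_i)+o(X).
\]
\end{lemma}

\begin{proof}
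Expand the divisor sums. Each term has a bounded coefficient and imposes conditions $r_j\mid n+h_j$ with $r_j$ squarefree. It contributes to neither side unless the $r_j$ are prime to $W$ and to each other, because every prime factor of a difference $h_j-h_{j'}$ divides $W$. In the remaining terms, $n$ lies in one class modulo $r=\prod r_j$, and each $r$ arises $O(\tau_{3k}(r))$ times.

In the first assertion, $r\le x^{\theta'}$ for some $\theta'<1$. The two counts are $x/(Ur)+O(1)$ and $x/(Wr)+O(1)$, and the claim follows.

In the second assertion, $r\le x^{\theta'}$ for some $\theta'<\theta$, and $n+h_i$ lies in a reduced class modulo $Ur$ or $Wr$. The main terms match because $\varphi(Ur)=(U/W)\varphi(Wr)$. Let $f$ be the least common multiple of $Q$ and the primes dividing $\Delta$. Then $U=fW_1$ with $W_1\mid W$ and $(W_1r,f)=1$. So \eqref{BV} bounds the errors on the left, and the Bombieri--Vinogradov theorem bounds those on the right. The factor $\tau_{3k}(r)$ is removed by the Cauchy--Schwarz inequality and the trivial bound $O(r^{-1}x\log x)$ for each error. The total error is $O(x(\log x)^{-A})$ for every $A$.
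\end{proof}

\subsection{Choosing the tuple}

We satisfy the abelian part of the Chebotarev condition through the choice of $u$, as Pollack \cite{Pollack} did for a quadratic character. Taking all the $h_i$ congruent modulo $q$ would cost a factor $q$, so we make a random choice instead. We treat many pairs $(K_j,C_j)$ at once, and mark their invariants with the subscript $j$.

\begin{lemma}\label{tuple}
For $a\ge1$ and $k\ge2$, there is $\eta=\eta(a,k)>0$ with the following property. Let $(K_j,C_j)$, $1\le j\le J$, be pairs as in Theorem \ref{main} with $a_j=a$. There are an admissible set $\cH$ of size $k$ and an integer $u$ such that at least $\eta J$ indices $j$ satisfy
\begin{equation}\label{good}
(u+h,q_j)=1\quad\text{and}\quad\pi_j(u+h)=C_jG_j'\qquad\text{for all }h\in\cH,
\end{equation}
as well as $\max\cH\le B_0a_j^*k\log k$. Here $B_0$ is an absolute constant.
\end{lemma}

\begin{proof}
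Put $y=B_1(ak)^4$ and $T=\lceil2ak\prod_{\ell\le y}(1-1/\ell)^{-1}\rceil$. By Mertens' theorem, we can choose the absolute constant $B_1$ so that $y\ge2a^2T$. Let $S_j$ be the set of primes dividing $k!\,q_j$, and put
\[
P_j=\prod_{\ell\in S_j,\ \ell\le y}\Big(1-\frac1\ell\Big)^{-1},\qquad T_j=\lceil2akP_j\rceil\le T.
\]
We have $P_j\ll\min\{\log y,(\log k)q_j/\varphi(q_j)\}$, so $T_j\le B_0a_j^*k\log k$.

Let $R=k!\prod_jq_j$. Choose $u$ uniformly among the residues modulo $R$ for which no prime $\ell\mid R$ with $\ell>y$ divides $(u+1)\cdots(u+T)$. The components of $u$ at different primes are independent. Call an integer $h\in[1,T_j]$ \emph{good for $j$} if $u+h$ has no prime factor in $S_j$ and $\pi_j(u+h)=C_jG_j'$.

The first of these conditions has probability $1/P_j$. Given that it holds, the components of $u+h$ remain independent. At a prime $\ell\le y$ in $S_j$, the component is uniform on the units. At a prime $\ell>y$ in $S_j$, it is uniform on a subset of the units of relative size $(\ell-T)/(\ell-1)\ge1-T/y$. The group $G_j/G_j'$ has order $a$, so it is generated by the images of the unit groups at some set of at most $a$ primes. If the components at these primes were exactly uniform, then $\pi_j(u+h)$ would be uniform. The second condition thus has conditional probability at least
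\[
\frac1a-\frac{aT}y\ge\frac1{2a}.
\]

The expected number of integers that are good for $j$ is therefore at least $T_j/(2aP_j)\ge k$. This number never exceeds $T$, so it is at least $k$ with probability at least $1/T$. Hence, for some $u$, at least $J/T$ indices have $k$ good integers. One $k$-element set $\cH\subset[1,T]$ then consists of good integers for at least $J/(T2^T)$ indices. It is admissible because it misses the class $-u$ modulo every prime $\ell\le k$.
\end{proof}

When we apply the lemma, we keep only the indices that it selects, and we let $Q$ be the least common multiple of their conductors. By admissibility and the Chinese remainder theorem, we may change $u$ within its class modulo $Q$ so that $(u+h,W)=1$ for all $h\in\cH$. By \eqref{good}, we have $\bar\one_{C_j}(u+h)=1/\kappa_j$ for all $h\in\cH$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{level}, $\one_C$ has level $\theta=2/c$. Put $\rho=\lceil m\kappa\rceil$ and $k=\lceil C_0e^{c\rho}\rceil$. Take $\cH$ and $u$ from Lemma \ref{tuple} with $J=1$, take the weights of Proposition \ref{sieve}(a), and put $U=[q,W]$. Lemma \ref{compare} gives
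\[
\sum_{\substack{n\sim x\\n\equiv u\ (U)}}\nu(n)\Big(\sum_i\one_\cP(n+h_i)-m\Big)
\ge\frac W{\kappa U}\sum_{\substack{n\sim x\\n\equiv u\ (W)}}\Big(\sum_i\nu_i(n)\frac{\vartheta(n+h_i)}{\log3x}-m\kappa\,\nu(n)\Big)+o(X).
\]
Since $m\kappa\le\rho$ and $U/W\le q$, the right side is positive for large $x$ by \eqref{positive}. So for some $n\sim x$, at least $m+1$ of the $n+h_i$ lie in $\cP$. Therefore $H_m(\cP)\le B_0a^*k\log k\ll a^*m\kappa e^{cm\kappa}$.
\end{proof}

\subsection{Independent fields}

We use the following setup for the rest of this section. The fields $K_1,\dots,K_J$ are pairwise independent and have the same value of $a$. Each $C_j\subset G_j$ is a union of conjugacy classes, not necessarily in one coset of $G_j'$. We put
\[
\psi_j=\one_{C_j}-\bar\one_{C_j},\qquad Q=[q_1,\dots,q_J],\qquad U=[Q,W].
\]
Thus $|\psi_j|\le1$ and $\bar\psi_j=0$. The set $\cH$ and the integer $\rho$ satisfy (a) or (b) of Proposition \ref{sieve} with $\theta=1/2$. If $Q$ is squarefree, they may satisfy (c) instead.

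Unless indicated otherwise, \emph{implied constants now depend only on $\cH$, $\rho$ and $a$}. The fields and their number affect only the terms $o(\cdot)$ and how large $x$ must be. If a primitive character modulo $\ell^s$ has order dividing $a$, then $\ell^{s-1}\mid2a$. Hence $U/W$ divides $2a$ for large $x$.

\begin{lemma}\label{clusters}
Fix $\epsilon\le1/(100k)$, positive and sufficiently small in terms of $\cH$, $\rho$ and $a$. Let $\cN$ be the set of $\epsilon$-rough $n\sim x$ with $n\equiv u\pmod U$ for which at least $\rho+1$ of the $n+h_i$ are prime. Then $|\cN|\gg_\epsilon X$ for large $x$.
\end{lemma}

\begin{proof}
By \eqref{positive} and Lemma \ref{compare} with $K=\Q$ and $\phi=1$,
\[
\sum_{\substack{n\sim x\\n\equiv u\ (U)}}\nu(n)\Big(\sum_i\one_{\mathbb{P}}(n+h_i)-\rho\Big)\ge\Big(\frac\gamma{2a}+o(1)\Big)X.
\]
In case (c) we have $U=W$, and this follows from \eqref{positive} alone. By Proposition \ref{rough}, the $n$ that are not $\epsilon$-rough contribute at most $\gamma X/(4a)$ if $\epsilon$ is small. For $\epsilon$-rough $n$, each $n+h_i$ has at most $2/\epsilon$ prime factors, so $\nu(n)\ll_\epsilon1$. Such an $n$ contributes positively only if it lies in $\cN$.
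\end{proof}

Fix one such $\epsilon=\epsilon(\cH,\rho,a)$, and a smooth function $F$ supported on $[0,\epsilon]$ with $F(0)=1$. Put
\[
\omega(n)=\prod_{j=1}^k\lambda_F(n+h_j)^2,\qquad\omega_i(n)=\prod_{j\ne i}\lambda_F(n+h_j)^2.
\]
These weights are nonnegative, have level $1/8$, and equal $1$ on $\cN$. They agree when $n\sim x$ and $n+h_i$ is prime.

\begin{proposition}\label{bessel}
Let $b_1,\dots,b_J\in[-1,1]$. For each $i$ and all large $x$,
\[
\sum_{\substack{n\in\cN\\n+h_i\in\mathbb{P}}}\Big(\sum_{j=1}^Jb_j\psi_j(n+h_i)\Big)^2\ll JX.
\]
\end{proposition}

\begin{proof}
The left side is at most
\[
\frac1{\log x}\sum_{j,l}b_jb_l\sum_{\substack{n\sim x\\n\equiv u\ (U)}}\omega_i(n)\psi_j(n+h_i)\psi_l(n+h_i)\vartheta(n+h_i).
\]
Each term with $j=l$ contributes $O(X)$, by Proposition \ref{rough} applied to $\omega$.

Let $j\ne l$. By independence, the image of $\Gal(\overline\Q/\Qab)$ in $G_j\times G_l$ is $G_j'\times G_l'$. This image is the commutator subgroup of $\Gal(K_jK_l/\Q)$. It follows that the maximal abelian subfield of $K_jK_l$ is the compositum of those of $K_j$ and $K_l$, so its conductor divides $Q$. It also follows that the class function $\phi=\psi_j\psi_l$ has $\bar\phi=\bar\psi_j\bar\psi_l=0$. By Lemmas \ref{level}(2) and \ref{compare}, the term contributes $o(X)$.
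\end{proof}

If all the degrees are at most $g$, then Lemma \ref{level}(1) and linearity show that $\psi_j\psi_l$ has level $1/(2g^2)$. Taking $\epsilon<1/(4kg^2)$, we may use this in place of Lemma \ref{level}(2). The constants then depend on $g$ as well. This is the variant mentioned in Remark \ref{inputs}.

\begin{proposition}\label{transfer}
Let $t>0$, and suppose that $\bar\one_{C_j}(u+h_i)\ge(m+t)/(\rho+1)$ for all $i$ and $j$. If $H_m(\cP_j)>\max\cH-\min\cH$ for every $j$, then $J\ll t^{-2}$.
\end{proposition}

\begin{proof}
Let $x$ be large and $n\in\cN$. Let $p_1,\dots,p_M$ be the primes among the $n+h_i$, so that $\rho+1\le M\le k$. At most $m$ of them lie in any one $\cP_j$, so $\sum_s\psi_j(p_s)\le m-(m+t)=-t$. Summing over $j$ and using the Cauchy--Schwarz inequality, we obtain
\[
t^2J^2\le k\sum_{s=1}^M\Big(\sum_j\psi_j(p_s)\Big)^2.
\]
Now sum over $n\in\cN$. Lemma \ref{clusters} and Proposition \ref{bessel} give $t^2J^2X\ll JX$.
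\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For each member of the family, put $\rho=\lceil m\kappa\rceil$ and $k=\lceil C_0e^{4\rho}\rceil$. Call the member \emph{exceptional} if $H_m(\cP)>B_0a^*k\log k$. The other members satisfy the stated bound. Since $a\kappa\le1/\delta_0$, the number of possible values of $(a,\rho)$ is bounded in terms of $m$ and $\delta_0$.

Take $J'$ exceptional members with the same $(a,\rho)$. Lemma \ref{tuple} provides $\cH$ and $u$ and selects $J\ge\eta J'$ of these members. For them we have $H_m(\cP_j)>\max\cH$ and
\[
(\rho+1)\bar\one_{C_j}(u+h_i)=\frac{\rho+1}{\kappa_j}\ge m+\delta_0.
\]
Proposition \ref{transfer} bounds $J$ in terms of $\cH$, $\rho$, $a$ and $\delta_0$. For given $a$ and $k$ there are only finitely many possibilities for $\cH$. Hence $J'$ is bounded in terms of $m$ and $\delta_0$.

For the members with squarefree conductor, repeat the argument with $k=\lceil C_0e^{(4-28/157)\rho}\rceil$, using case (c).
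\end{proof}

\subsection{Two Artin symbols at once}

We need a shifted convolution estimate with polynomial dependence on the modulus. The proof is the classical argument with Poincar\'e series, which goes back to Selberg \cite{Selberg}. Put $V(t)=\int_1^2e^{-2\pi ts}\,ds/s$.

\begin{lemma}\label{shifted}
Let $g(z)=\sum_{n\ge1}\alpha(n)e(nz)$ be a cusp form of weight one on $\Gamma_1(N_0)$, and let $h\ge1$. Uniformly in $r\ge1$ and $v\in\Z$,
\[
\sum_{\substack{n\ge1\\n\equiv v\ (r)}}\alpha(n+h)\overline{\alpha(n)}\,V\Big(\frac{2n+h}x\Big)\ll_{g,h}r^2x^{3/4}\log x.
\]
\end{lemma}

\begin{proof}
In this proof, $z=t+iy$, and $c,d$ denote matrix entries. Put $N=4N_0r^2$ and $\Gamma=\Gamma_1(N)$. Conjugation by the translation $z\mapsto z+s/r$, $s\in\Z$, carries $\Gamma$ into $\Gamma_1(N_0)$. So
\[
g_v(z)=\frac1r\sum_{s\bmod r}e\Big(-\frac{sv}r\Big)g\Big(z+\frac sr\Big)=\sum_{n\equiv v\ (r)}\alpha(n)e(nz)
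\]
has weight one on $\Gamma$, and $\Phi(z)=y\,g(z)\overline{g_v(z)}$ is $\Gamma$-invariant. Since $y^{1/2}|g(z)|$ is bounded on the upper half-plane $\mathbb{H}$, we have $\Phi\ll_g1$. The volume of $\Gamma\backslash\mathbb{H}$ is $O(N^2)$, so $\|\Phi\|\ll_gr^2$ in $L^2(\Gamma\backslash\mathbb{H},y^{-2}dt\,dy)$.

Let $I=[1/x,2/x]$, and define
\[
P(z)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\one_I(\operatorname{Im}\sigma z)\,e(h\operatorname{Re}\sigma z).
\]
Unfolding shows that $\langle\Phi,P\rangle=\int_I\int_0^1\Phi(z)e(-ht)\,y^{-2}dt\,dy$, which is the sum in the lemma. It therefore suffices to prove that $\|P\|^2\ll_hx^{3/2}\log x$.

Unfolding again gives $\|P\|^2=\int_I\int_0^1P(z)e(-ht)\,y^{-2}dt\,dy$. The identity coset contributes $x/2$. The cosets with lower left entry $c\ne0$, where $N\mid c$, contribute
\[
S(c)\int_I\int_{\mathbb{R}}\one_I\Big(\frac y{c^2(t^2+y^2)}\Big)e\Big(-ht-\frac{ht}{c^2(t^2+y^2)}\Big)\frac{dt\,dy}{y^2},
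\]
where
\[
S(c)=\sum_{\substack{d\bmod c,\ (d,c)=1\\d\equiv1\ (N)}}e\Big(\frac{h(d+d^{-1})}c\Big).
\]
The integrand vanishes unless $c^2(t^2+y^2)\le2$. So only $|c|\le2x$ occurs, and the integral is $O(x/|c|)$. Detecting $d\equiv1\pmod N$ with additive characters expresses $S(c)$ as an average, with coefficients of modulus one, of Kloosterman sums with one argument equal to $\pm h$. Weil's bound gives $S(c)\ll_h\tau_2(|c|)|c|^{1/2}$. Thus
\[
\|P\|^2\ll_hx+x\sum_{1\le c\le2x}\tau_2(c)c^{-1/2}\ll x^{3/2}\log x.\qedhere
\]
\end{proof}

\begin{proposition}\label{bessel2}
Suppose that every $K_j$ is an abelian extension of the imaginary quadratic field $E$. For $i\ne i'$ and all large $x$,
\[
\sum_{\substack{n\in\cN\\n+h_i,\ n+h_{i'}\in\mathbb{P}}}\Big(\sum_{j=1}^J\psi_j(n+h_i)\psi_j(n+h_{i'})\Big)^2\ll JX.
\]
\end{proposition}

\begin{proof}
The group $A_j=\Gal(K_j/E)$ is abelian of index $2$ and contains $G_j'$. If $\sigma\notin A_j$, then $b\mapsto\sigma^{-1}b^{-1}\sigma b$ is an endomorphism of $A_j$. Its image is normal in $G_j$ with abelian quotient, so it equals $G_j'$. Hence the conjugacy class of $\sigma$ is $\sigma G_j'$, and $\psi_j(\sigma)=0$. Only primes that split in $E$ therefore contribute to our sum.

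For an ideal $\mathfrak a$ of $E$ prime to $\Delta_j$, let $\psi_j(\mathfrak a)$ be the value of $\psi_j$ at the Artin symbol of $\mathfrak a$ in $A_j$. Then $\psi_j(\mathfrak p)=\psi_j(p)$ if $\Nm\mathfrak p=p$. Since $V$ is positive and decreasing, our sum is at most $1/V(5)$ times
\[
\sum_{\substack{n\ge1\\n\equiv u\ (U)}}\omega(n)V\Big(\frac{2n+h_i+h_{i'}}x\Big)\sum_{\substack{\Nm\mathfrak a=n+h_i\\\Nm\mathfrak b=n+h_{i'}}}\Big(\sum_j\psi_j(\mathfrak a)\psi_j(\mathfrak b)\Big)^2.
\]
All the ideals here are prime to $W$, and hence to every $\Delta_j$. Expand the square as a sum over $j$ and $l$.

Let $j=l$. There are at most $\tau_2(n)$ ideals of norm $n$. The ranges $n\le x^{1/2}$ and $n\ge x^2$ contribute $o(X)$, by the divisor bound and the decay of $V$. By Proposition \ref{rough}, each dyadic range $n\sim y$ in between contributes $O((y/x)e^{-y/x}X)$. So the term is $O(X)$.

Let $j\ne l$. Since $\bar\psi_j=0$, the restriction of $\psi_j$ to $A_j$ is a linear combination of characters that are nontrivial on $G_j'$, and similarly for $l$. As $\Gal(\overline\Q/\Qab)$ maps onto $G_j'\times G_l'$, the product $\psi_j\psi_l$ is a linear combination of ray class characters of $E$ that are nontrivial on $\Gal(\overline\Q/\Qab)$. None of them is a Dirichlet character composed with the norm. By Hecke's theorem \cite[Theorem 4.8.2]{Miyake}, the real numbers
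\[
\alpha(n)=\sum_{\Nm\mathfrak a=n,\ (\mathfrak a,\Delta_j\Delta_l)=1}\psi_j(\mathfrak a)\psi_l(\mathfrak a)
\]
are thus the coefficients of a cusp form of weight one on some $\Gamma_1(N_0)$. The sum over $\mathfrak a$ and $\mathfrak b$ equals $\alpha(n+h_i)\alpha(n+h_{i'})$.

Expanding $\omega$ gives at most $x^{2k\epsilon}$ terms with bounded coefficients. Each restricts $n$ to at most one class, to a modulus at most $Ux^{2k\epsilon}$. Apply Lemma \ref{shifted} with $h=|h_i-h_{i'}|$ to each class; shifting the variable changes only $O(1)$ terms. Since $6k\epsilon\le3/50$, the total is $O_{j,l}(U^2x^{6k\epsilon+3/4}\log x)=o(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $\rho=\lceil(m-1)\kappa\rceil+1$ and $k=\lceil C_0e^{4\rho}\rceil$, and again call a member exceptional if $H_m(\cP)>B_0a^*k\log k$. As in the proof of part (2), it suffices to bound the number $J$ of exceptional members that have the same $(a,\rho)$ and are selected by Lemma \ref{tuple}.

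Let $x$ be large and $n\in\cN$. Let $p_1,\dots,p_M$ be the primes among the $n+h_i$, and let $Y_j$ of them lie in $\cP_j$. Then $Y_j\le m$, so $Y_j(Y_j-1)-(m-1)Y_j\le0$. Substituting $\one_{\cP_j}(p_s)=\kappa_j^{-1}+\psi_j(p_s)$, we find that
\[
\frac M{\kappa_j^2}\big(M-1-(m-1)\kappa_j\big)+\Big(\frac{2(M-1)}{\kappa_j}-m+1\Big)\sum_s\psi_j(p_s)+\sum_{s\ne s'}\psi_j(p_s)\psi_j(p_{s'})\le0.
\]
The first term is at least $\delta_0^2$, because $M-1\ge\rho$. Summing over $j$ gives
\[
\delta_0^2J\le2k\sum_s\Big|\sum_j\frac{\psi_j(p_s)}{\kappa_j}\Big|+m\sum_s\Big|\sum_j\psi_j(p_s)\Big|+\sum_{s\ne s'}\Big|\sum_j\psi_j(p_s)\psi_j(p_{s'})\Big|.
\]
Square this and sum over $n\in\cN$, noting that $m\le\rho$. Lemma \ref{clusters} and Propositions \ref{bessel} and \ref{bessel2} give $\delta_0^4J^2X\ll JX$, which bounds $J$.
\end{proof}

\section{Proofs of Theorems \ref{polynomials}, \ref{forms}, and \ref{dihedral}}

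For the groups in our applications, independence is automatic.

\begin{lemma}\label{independent}
Let $K_1\ne K_2$ be Galois fields. Suppose that each $G_j$ has trivial center and that each $G_j'$ is simple, possibly of prime order. Then $K_1$ and $K_2$ are independent.
\end{lemma}

\begin{proof}
Suppose not. Since $\Gal(K_j\Qab/\Qab)\cong G_j'$ is simple, the fields $K_1\Qab$ and $K_2\Qab$ coincide; call this field $L$. The group $\Gal(L/\Q)$ embeds in $G_j\times\Gal(\Qab/\Q)$ and maps onto $G_j$. Its center is therefore $\Gal(L/K_j)$. This holds for $j=1$ and $j=2$, so $K_1=K_2$.
\end{proof}

\subsection{Polynomials modulo primes}

\begin{proof}[Proof of Theorem \ref{polynomials}]
For (1), let $C$ be the class of $n$-cycles, so that $a=2$ and $\kappa=n/2$. Apply parts (1) and (2) of Theorem \ref{main}, together with Lemma \ref{independent}.

For (2), let $C$ be the set of elements of $G$ with a fixed point, and let $D_n$ be the number of derangements in $S_n$. The numbers of even and odd derangements differ by $n-1$, as one sees from the determinant of the matrix with zeros on the diagonal and ones elsewhere. The proportion of derangements in either coset of $A_n$ is thus at most $(D_n+n-1)/n!$. This equals $2/5$ for $n=5$, and it is smaller for $n\ge6$ since $D_n<n!/e+1$. Hence $\bar\one_C\ge3/5$ everywhere.

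Let $\cH$ be an admissible set of size $50$ and diameter $246$ \cite[Theorem 3.3]{Polymath}. Distinct splitting fields are independent by Lemma \ref{independent}, even for different $n$. Apply Proposition \ref{transfer} in case (b), with $m=\rho=1$ and $t=1/5$, once for $a=1$ and once for $a=2$. It shows that the number of fields for which $H_1(\cP)>246$ is bounded by an absolute constant.
\end{proof}

\subsection{The tau function and quadratic forms}

\begin{proof}[Proof of Theorem \ref{forms}]
For the primes $\ell$ in (1), the mod $\ell$ Galois representation with Frobenius traces $\tau(p)$ has image containing $\mathrm{SL}_2(\mathbb{F}_\ell)$ \cite{SD}. Its determinant is the eleventh power of the cyclotomic character, which takes nonsquare values. The projective image is therefore $G=\mathrm{PGL}_2(\mathbb{F}_\ell)$. The class of $\operatorname{diag}(1,-1)$ has trace zero and a centralizer of order $2(\ell-1)$. So $a=2$ and $\kappa=\ell-1$, and Theorem \ref{main}(1) applies.

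In (2), let $K$ be the ring class field. Its Galois group over $\Q$ is the generalized dihedral group of the class group. With finitely many exceptions, the represented primes are those whose Artin symbol consists of the class of the form and its inverse \cite[Section 9]{Cox}. The subgroup $G'$ is the group of squares of classes, of order $h_0$. Hence $d\le2$, $\kappa\le h_0$ and $a\kappa\le2h$, and Theorem \ref{main}(1) applies with $c=4$.
\end{proof}

\subsection{Dihedral fields}

\begin{proof}[Proof of Theorem \ref{dihedral}]
These fields are pairwise independent by Lemma \ref{independent}, and they are cyclic over $E$. They have $a=2$, and each conjugacy class has density at least $1/(2\ell)$. For each field, choose a class that maximizes $H_1(\cP)$, and apply Theorem \ref{main}(3) with $m=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

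\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions (2026), as cited in \cite{Liu}.

\bibitem{GPY} D. A. Goldston, J. Pintz, and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples I}, Ann. of Math. \textbf{170} (2009), 819--862.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{JKM} C. Ji, J. Kazdan, and V. McDonald, \emph{Primes with Beatty and Chebotarev conditions}, arXiv:1907.12529.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem{Dense} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{Miyake} T. Miyake, \emph{Modular forms}, Springer, 1989.

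\bibitem{MM} M. R. Murty and V. K. Murty, \emph{A variant of the Bombieri--Vinogradov theorem}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7} (1987), 243--272.

\bibitem{MP} M. R. Murty and K. L. Petersen, \emph{A Bombieri--Vinogradov theorem for all number fields}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4987--5032.

\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Pintz} J. Pintz, \emph{Polignac numbers, conjectures of Erd\H{o}s on gaps between primes, arithmetic progressions in primes, and the bounded gap conjecture}, From arithmetic to zeta-functions, Springer, 2016, 367--384.

\bibitem{Pollack} P. Pollack, \emph{Bounded gaps between primes with a given primitive root}, Algebra Number Theory \textbf{8} (2014), 1769--1786.

\bibitem{Polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12. We follow the numbering of arXiv:1407.4897.

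\bibitem{Selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965), 1--15.

\bibitem{Stadlmann} J. Stadlmann, \emph{Bounded gaps between primes}, arXiv:2608.31126.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 1--55.

\bibitem{Thorner} J. Thorner, \emph{Bounded gaps between primes in Chebotarev sets}, Res. Math. Sci. \textbf{1} (2014), Art. 4; arXiv:1401.6677.

\bibitem{Short} J. Thorner, \emph{A variant of the Bombieri--Vinogradov theorem in short intervals with applications}, arXiv:1405.5486.

\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

\end{thebibliography}
\end{document}
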